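\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{qrh}{Theorem QRH (OpenAI)}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\lap}{\lessapprox}
\newcommand{\md}[1]{\,(\mathrm{mod}\,#1)}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\DeclareMathOperator{\meas}{meas}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Primes in progressions with few exceptional moduli]{Primes in arithmetic progressions up to the square-root barrier with few exceptional moduli}
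\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi(x;q,a)$ be the sum of the von Mangoldt function over the integers $n\leq x$ in the reduced class $a\md{q}$. The Generalized Riemann Hypothesis gives $\psi(x;q,a)\sim x/\phi(q)$ for all $q\leq x^{1/2-\eps}$, while the large sieve leaves room for $x^{1/2-O(\eps)}$ exceptional moduli. Using the zero-free half-plane obtained by OpenAI in 2026, we prove that there are $O_\eps(x^{9/28})$ exceptional moduli, however small $\eps$ is. We also prove a Bombieri--Vinogradov theorem of level $1/2$ for moduli in any interval $(Z,Z+Z^{2/5}]$. In particular, Chowla's conjectured bound $q^{2+\eps}$ for the least prime in every reduced class holds for all but $O_\eps(Z^{9/14})$ moduli $q\leq Z$.
\end{abstract}

\maketitle

\section{Introduction}

For $x\geq 2$ and coprime positive integers $a$ and $q$, write
\[
\psi(x;q,a):=\sum_{\substack{n\leq x\\ n\equiv a\md{q}}}\Lambda(n),
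\]
where $\Lambda$ is the von Mangoldt function. A basic question is to decide for which individual moduli $q$ one has
\begin{equation}\label{pnt}
\psi(x;q,a)\sim\frac{x}{\phi(q)}\quad\text{uniformly for }(a,q)=1.
\end{equation}
The Siegel--Walfisz theorem covers $q\leq(\log x)^A$, and the Generalized Riemann Hypothesis (GRH) would cover $q\leq x^{1/2-\eps}$.

Friedlander and Iwaniec \cite{fi} evaluated $\psi(x;q,a)$ for every $q\leq x^{233/462}$, assuming a Landau--Siegel zero extremely close to $1$. Sachpazis \cite{sa} weakened the assumption on the zero and reached $q\leq x^{58/115-\eps}$, and Wright \cite{wr} raised the exponent to $30/59$. These hypotheses have since been ruled out. OpenAI \cite{oa2} proved that Landau--Siegel zeroes do not exist (see also \cite{ban,gr}), and obtained the following stronger statement in \cite[Theorem 1.1]{oa1}.

\begin{qrh}
No Dirichlet $L$-function has a zero in the half-plane $\mathrm{Re}(s)>7/8$.
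\end{qrh}

The question thus returns to the unconditional setting, where even the range of GRH is not known. Theorem QRH and the density estimate of Huxley \cite{hu} give (\ref{pnt}) for $q\leq x^{5/12-\eps}$. The estimate of Chen, Gupta and Li \cite{cgl}, which builds on the work of Guth and Maynard \cite{gm}, replaces $5/12$ by $3/7$. Sieve methods give lower bounds somewhat further \cite{har}, but they also stop short of $1/2$.

Closer to $\sqrt{x}$, one relies on the Bombieri--Vinogradov theorem. Together with Theorem QRH, its proof shows that (\ref{pnt}) fails for at most $x^{1/2-c\eps}$ moduli $q\leq x^{1/2-\eps}$, for a constant $c$. The classical zero-density estimates give a bound of the same shape. The saving over the trivial bound therefore disappears as $\eps\to0$. Much smaller exceptional sets were obtained by Baker \cite{bak} and by Baier and Pujahari \cite{bp}, and sparse sets of moduli were treated by Baier and Zhao \cite{bz}, but all at levels below $1/2$.

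In this paper, we obtain a fixed power saving throughout the range of GRH. We also show that the exceptional moduli cannot accumulate in a short interval.

\begin{theorem}\label{main}
There is an absolute constant $c_0>0$ with the following property. Let $\eps\in(0,1/100)$, $\eta=c_0\eps$, $x\geq2$ and $1\leq Z\leq x^{1/2-\eps}$. Call a modulus $q$ \emph{exceptional} if
\[
\max_{(a,q)=1}\bigg|\psi(x;q,a)-\frac{x}{\phi(q)}\bigg|>\frac{x^{1-\eta}}{\phi(q)}.
\]
\begin{enumerate}[(a)]
\item The number of exceptional $q\leq Z$ is $O_\eps(Zx^{-5/28})$. In particular, it is $O_\eps(x^{9/28})$.
\item If $Zx^{-3/10}\leq H\leq Z$, the number of exceptional $q\in(Z,Z+H]$ is $O_\eps(Hx^{-\eta})$.
\end{enumerate}
\end{theorem}

The value $H=Z^{2/5}$ is always allowed in part (b). Let $p(q)$ be the largest, over the reduced classes modulo $q$, of the least prime in the class. Chowla \cite{ch} conjectured that $p(q)\ll_\eps q^{2+\eps}$. This follows from GRH, and also from the generalized Lindel\"of hypothesis \cite{br}.

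\begin{corollary}\label{cor}
Let $\eps\in(0,1/100)$.
\begin{enumerate}[(a)]
\item For $Z\leq x^{1/2-\eps}$ and every set $\CS$ of integers in $(Z/2,Z]$, we have
\[
\sum_{q\in\CS}\max_{(a,q)=1}\bigg|\psi(x;q,a)-\frac{x}{\phi(q)}\bigg|\ll_\eps\bigg(\frac{|\CS|}{Z}x^{1-\eta}+x^{23/28}\bigg)\log x.
\]
\item We have $p(q)\leq q^{2+\eps}$ for all but $O_\eps(Z^{9/14})$ moduli $q\leq Z$, and for all but $o(Z^{2/5})$ moduli $q\in(Z,Z+Z^{2/5}]$ as $Z\to\infty$.
\end{enumerate}
\end{corollary}

For (a), bound the exceptional terms trivially. For (b), apply Theorem \ref{main} to the moduli in $(Z,2Z]$ with $x=Z^{2+\eps}$ and a smaller value of $\eps$, and sum over dyadic ranges.

Theorem \ref{main} does not cross the square-root barrier, and it does not treat every modulus. Both problems remain open. Theorem QRH is the only input that we take from a preprint, and any fixed zero-free half-plane would give the same theorem with a smaller $c_0$.

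The tools are classical: the identity of Heath-Brown \cite{hb}, Gallagher's approach to the large sieve \cite{ga}, the duality argument of Hal\'asz and Montgomery \cite{mo}, and Weil's bound. Our passage from major arcs to Dirichlet polynomials is in the spirit of Matom\"aki, Radziwi{\l\l} and Tao \cite{mrt}. The related problem of counting the intervals of length $\sqrt x$ that contain no primes was studied by Heath-Brown \cite{hb5} with a different method. Our main new step is Proposition \ref{bil}, which takes the place of the large sieve for a sparse set of moduli.

\subsection*{Notation}
We write $e(t)=e^{2\pi it}$, $\|t\|$ for the distance from $t$ to $\mathbb Z$, and $\tau(n)$ for the divisor function. A bar over an integer denotes its inverse to the relevant modulus, and $\sum^*$ is a sum over primitive characters. Integrals in $\xi$ are over subsets of $\mathbb R/\mathbb Z$.

Implied constants may depend on $\eps$, and we may assume that $x$ is large in terms of $\eps$. We write $A\lap B$ if $A\ll x^{C\eta}B$ for an absolute constant $C$. The constant $c_0$ is chosen small in terms of the finitely many values of $C$ that occur. We put $\delta:=\eps/10$. For an integer $J\geq1$, we use the Fej\'er kernel
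\[
\mathcal F_J(\theta):=\frac1J\sum_{|t|<J}\Big(1-\frac{|t|}{J}\Big)e(t\theta),
\]
which is non-negative and is at least $4/\pi^2$ when $\|\theta\|\leq1/(2J)$.

\section{Heuristics, the initial reduction, and proof description}

\subsection{The heuristics}
After decomposing $\Lambda$, we have to count solutions of $mn\equiv a\md q$ with weights $\alpha(m)\beta(n)$, where $m\asymp M$, $n\asymp N\leq M$ and $MN\approx x$. Suppose that $q$ runs over $R$ moduli of size $Q$. Additive characters express the count through the values of $\Phi(\xi)=\sum_m\alpha(m)e(m\xi)$ at about $RQ$ fractions $b/q$. If these fractions were evenly spread at the scale $1/M$, Parseval's identity would be enough as soon as $R\geq M/Q$. For a sparse set of moduli, however, they can form large clusters, and the large sieve has to pay for the largest one.

We use the fact that $b/q$ carries the weight $\sum_n\beta(n)e(ab\bar n/q)$. Weil's bound prevents these weights from concentrating on the clusters, whatever the classes $a$ are. As a result, it suffices to save any power of $x$ in the mean square of $\Phi$ over the clusters.

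\subsection{The initial reduction for the proof of Theorem \ref{main}}
Fix a smooth function $W$ with $0\leq W\leq1$ that is supported in $[x^{-2\eta},1]$, equals $1$ on $[2x^{-2\eta},1-x^{-2\eta}]$, and satisfies $W^{(j)}\ll_jx^{2j\eta}$. Put $\Lambda_W(n):=\Lambda(n)W(n/x)$. For a finitely supported sequence $\gamma$, let
\[
\Delta(\gamma;q):=\max_{(a,q)=1}\bigg|\sumstar_{\chi\md q}\overline{\chi}(a)\sum_n\gamma(n)\chi(n)\bigg|,\qquad \Delta(q):=\Delta(\Lambda_W;q).
\]
Let $q\leq\sqrt x$. Replacing $\Lambda$ by $\Lambda_W$ changes $\psi(x;q,a)$ by $O(q^{-1}x^{1-2\eta}\log x)$. We expand the congruence in characters, pass to primitive characters, and evaluate the principal term by Theorem QRH. This gives
\begin{equation}\label{red}
\bigg|\psi(x;q,a)-\frac{x}{\phi(q)}\bigg|\leq\frac{1}{\phi(q)}\sum_{d\mid q,\ d>1}\Delta(d)+O\bigg(\frac{x^{1-2\eta}\log x}{\phi(q)}\bigg).
\end{equation}
Call $d>1$ \emph{bad} if $\Delta(d)>x^{1-2\eta}$. By (\ref{red}) and the divisor bound, every exceptional modulus $q\leq\sqrt x$ has a bad divisor. Lemma \ref{small} will show that bad integers exceed $x^{2/5}$. We shall count them with the following estimate.

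\begin{proposition}\label{mean}
Let $x^{2/5}/2\leq Q\leq x^{1/2-\eps}$, and let $\CS\subseteq[Q,2Q]$ be a set of $R$ integers. Suppose that one of the following holds:
\begin{enumerate}[(i)]
\item $R\geq Qx^{-5/28-\eps/4}$;
\item $\CS$ consists of consecutive integers and $R\geq Qx^{-3/10}/2$.
\end{enumerate}
Then $\sum_{q\in\CS}\Delta(q)\lap Rx^{1-\eps/30}$.
\end{proposition}

\subsection{A brief description of the proof}
Section \ref{prep} contains the auxiliary results. In Section \ref{bilsec}, we reduce the bilinear sums to the mean square of $\Phi$ over those clusters that lie on the minor arcs. For an arbitrary set of moduli, the clusters have small measure, and Vinogradov's estimates finish the argument in Section \ref{part1}. For consecutive moduli, we show in Section \ref{part2} that the minor arcs contain no clusters at all.

\section{Preparatory Lemmas}\label{prep}

\subsection{Zeroes of Dirichlet $L$-functions}
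Let $N(\sigma,T,\chi)$ count the zeroes of $L(s,\chi)$ with real part at least $\sigma$ and imaginary part in $[-T,T]$. The next lemma is due to Montgomery \cite{mo} and Huxley \cite{hu}; see \cite[Theorem 10.4]{ik}.

\begin{lemma}\label{dens}
For $1/2\leq\sigma\leq1$, $q,P,T\geq1$ and every $\kappa>0$, we have
\begin{align*}
\sum_{\chi\md q}N(\sigma,T,\chi)&\ll_\kappa(qT)^{12(1-\sigma)/5+\kappa},\\
\sum_{r\leq P}\ \sumstar_{\chi\md r}N(\sigma,T,\chi)&\ll_\kappa(P^2T)^{12(1-\sigma)/5+\kappa}.
\end{align*}
\end{lemma}

\begin{lemma}\label{small}
No integer $d\leq x^{2/5}$ is bad.
\end{lemma}
\begin{proof}
We apply the explicit formula to $\sum_n\Lambda_W(n)\chi(n)$. The Mellin transform of $W$ is $\lap1$ in the critical strip, and it is negligible above height $x^{3\eta}$. Theorem QRH and Lemma \ref{dens} give
\[
\Delta(d)\lap\max_{1/2\leq\sigma\leq7/8}x^{\sigma}d^{12(1-\sigma)/5}\leq x^{1-1/200}.\qedhere
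\]
\end{proof}

\subsection{The decomposition of $\Lambda$}
An \emph{admissible factor of length} $N$, where $1\leq N\ll x$, is a sequence $f(n)w(n/N)$ in which $f$ is $1$ or $\mu$, and $w$ is supported in $[1/2,2]$ with $w^{(j)}\ll_jx^{3(j+1)\eta}$ for all $j\geq0$. The factor is \emph{smooth} if $f=1$. An \emph{admissible sequence of length} $M\ll x$ is a Dirichlet convolution of at most $22$ admissible factors whose lengths have product $M$. It is supported on $m\asymp M$, and its values are $\lap1$.

\begin{lemma}\label{dec}
For a set $\CS$ of $R$ moduli $q\leq x$, we have
\[
\sum_{q\in\CS}\Delta(q)\lap R+\sup_\gamma\sum_{q\in\CS}\Delta(\gamma;q).
\]
Here $\gamma$ runs over the admissible sequences of length $X$ with $x^{1-2\eta}\ll X\ll x$ in which every factor of length at least $X^{1/10}$ is smooth.
\end{lemma}
\begin{proof}
Let $\mu_0(n)=\mu(n)w_0(n/x^{1/11})$, where $w_0$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Heath-Brown's identity \cite{hb} states that
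\[
\Lambda=\sum_{j=1}^{11}(-1)^{j-1}\binom{11}{j}\mu_0^{*j}*1^{*(j-1)}*\log
\]
on $[1,x]$. It holds with this cutoff because $(\mu_0*1)(n)=\mathbf 1_{n=1}$ for $n\leq x^{1/11}$. We insert a smooth dyadic partition of unity in each variable, and keep the $\lap1$ terms that meet the support of $W(n/x)$. Mellin inversion writes $W(n/x)$ as an integral of $(n/x)^{-it}$ against a weight that is $\lap1$, and the range $|t|>x^{3\eta}$ is negligible. Finally, we absorb $n^{-it}$, $w_0$ and the logarithm into the weights of the factors.
\end{proof}

For $\gamma$ as in Lemma \ref{dec}, we write the lengths of its factors as $X^{\nu_1}\geq X^{\nu_2}\geq\cdots$, adding zero exponents if necessary. Thus $\sum_i\nu_i=1$. We put $\nu(I):=\sum_{i\in I}\nu_i$. The easy case is when
\begin{equation}\label{easy}
\nu_1\geq1/2,\qquad\text{or}\qquad\nu_1+\nu_2\geq1/2\ \text{ and }\ \nu_2\geq1/10.
\end{equation}

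\begin{lemma}\label{typeone}
If (\ref{easy}) holds and $1<q\leq2x^{1/2-\eps}$, then $\Delta(\gamma;q)\lap x^{1-\eps/2}$.
\end{lemma}
\begin{proof}
By orthogonality, an admissible sequence $\gamma'$ of length $L\ll x^{1/2}$ satisfies
\[
\sum_{\chi\md q}\Big|\sum_n\gamma'(n)\chi(n)\Big|^2\lap x^{1/2}L.
\]
If $\nu_1\geq1/2$, the character sum of the first factor is $\lap q^{1/2}$ by the P\'olya--Vinogradov inequality. The Cauchy--Schwarz inequality then gives $\Delta(\gamma;q)\lap qx^{1/2}$.

In the other case, the first two factors $\gamma_1,\gamma_2$ are smooth. Mellin inversion and the fourth moment bound for $L(1/2+it,\chi)$ in \cite[Theorem 10.1]{mo} give
\[
\sumstar_{\chi\md q}\Big|\sum_n\gamma_i(n)\chi(n)\Big|^4\lap qX^{2\nu_i}\qquad(i=1,2).
\]
Hence $\Delta(\gamma;q)\lap(qx^{3/2})^{1/2}$ by H\"older's inequality.
\end{proof}

\begin{lemma}\label{comb}
Suppose that (\ref{easy}) fails.
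\begin{enumerate}[(a)]
\item There is a set $I$ with $1/2\leq\nu(I)\leq3/5$.
\item Either there is a set $I$ with $1/2\leq\nu(I)\leq4/7$, or $\nu_1>4/21$ and there is a set $I\ni1$ with $1/2\leq\nu(I)\leq13/21$ and $\nu(I)-\nu_1\leq17/42$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s_j=\nu_1+\dots+\nu_j$. If $\nu_2<1/10$, some $s_j$ is within $1/20$ of $1/2$, and $\{1,\dots,j\}$ or its complement proves both parts. Otherwise $s_2<1/2$, so the least $j$ with $s_j\geq1/2$ is at least $3$.

If neither $s_{j-1}$ nor $s_j$ were in $[2/5,3/5]$, we would have $\nu_j>1/5$, and so $s_{j-1}>2/5$, a contradiction. This proves (a).

Suppose that neither is in $[3/7,4/7]$. Then $\nu_j>1/7$ and $s_{j-1}<3/7$, which forces $j=3$. Hence $\nu_1\geq s_3/3>4/21$ and $s_3\leq\nu_1+2\nu_2<6/7-\nu_1$. The set $\{1,2,3\}$ and the complement of $\{2,3\}$ both have sum greater than $1/2$, and their sums add up to $1+\nu_1$. If $I$ is the one with the smaller sum, then
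\[
\nu(I)\leq\min\Big\{\frac{1+\nu_1}{2},\frac67-\nu_1\Big\}\leq\frac{13}{21},\qquad\nu(I)-\nu_1\leq\frac{1-\nu_1}{2}<\frac{17}{42}.\qedhere
\]
\end{proof}

\subsection{Bounds related to Kloosterman sums}
We use Weil's bound in the form \cite[Corollary 11.12]{ik}
\begin{equation}\label{weil}
\bigg|\sum_{\substack{u\md k\\(u,k)=1}}e\Big(\frac{mu+n\bar u}{k}\Big)\bigg|\leq\tau(k)k^{1/2}(m,n,k)^{1/2}.
\end{equation}
We also use the elementary inequality $\sum_{1\leq t\leq T}(t,k)\leq T\tau(k)$ without comment.

\begin{lemma}\label{count}
Let $q\leq x$ and $N\geq1$. Let $\CJ(c)$ be the number of pairs $n,n'\leq N$, both coprime to $q$, with $\bar n-\overline{n'}\equiv c\md q$. Then
\[
\CJ(c)\lap\frac{N^2}{q}+q^{1/2}+N\bigg(\frac{(c,q)}{q}\bigg)^{1/2}.
\]
\end{lemma}
\begin{proof}
Since $n$ determines $n'$ modulo $q$, we may assume that $N\leq q/4$. Put $v=(c,q)$, $q=vq_1$ and $c=vc_1$. For every solution, $1-cn\equiv n\overline{n'}$ is a unit modulo $q$, and $n'-n\equiv cnn'\md q$. Therefore $n'=n+vj$, where
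\[
|j|\leq N/v\qquad\text{and}\qquad j\equiv c_1n^2\,\overline{(1-cn)}\md{q_1}.
\]
We majorize the condition $\|j/q_1\|\leq N/q$ by $\mathcal F_J(j/q_1)$ with $J=\lfloor q/(2N)\rfloor$, and complete the sum over $n$. This gives
\begin{equation}\label{compl}
\CJ(c)\ll\frac{N^2}{q}+\Big(\frac{N}{q_1}+\log x\Big)\frac1J\sum_{0<|k|<J}\max_h|S(h,k)|,
\end{equation}
where
\[
S(h,k):=\sum_{\substack{n\md{q_1}\\(1-cn,q_1)=1}}e\bigg(\frac{hn+kc_1n^2\,\overline{(1-cn)}}{q_1}\bigg).
\]
Choose $z$ coprime to $q$ with $zc_1\equiv1\md{q_1}$. Substitute $n=zn_1$ and put $u=1-vn_1$. If $n_1$ runs modulo $q$, each term of $S(h,k)$ occurs $v$ times, and $u$ runs over the units modulo $qv$ with $u\equiv1\md v$. Since $u+\bar u-2\equiv v^2n_1^2\bar u\md{qv}$ and $qv=q_1v^2$, we get
\[
v|S(h,k)|=\bigg|\sum_{\substack{u\md{qv},\ (u,qv)=1\\u\equiv1\md v}}e\bigg(\frac{z(k-hv)u+zk\bar u}{qv}\bigg)\bigg|.
\]
We detect $u\equiv1\md v$ by additive characters and apply (\ref{weil}). It follows that $|S(h,k)|\leq\tau(qv)q_1^{1/2}(k,qv)^{1/2}$. Inserting this into (\ref{compl}) proves the lemma.
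\end{proof}

\begin{lemma}\label{weights}
Let $Q\leq\sqrt x$, let $q,q'\in[Q,2Q]$ be integers, and let $(a,q)=1$. For an admissible sequence $\beta$ of length $N$, put
\[
g_a(b):=\sum_{(n,q)=1}\beta(n)e\Big(\frac{ab\bar n}{q}\Big).
\]
Then, for every set $\CB$ of classes modulo $q$, we have
\begin{align}
\sum_{b\md q}|g_a(b)|^2&\lap(Q+N)N,\label{w1}\\
\sum_{b\in\CB}|g_a(b)|^2&\lap N^2+NQ^{1/2}|\CB|.\label{w2}
\end{align}
If $N\geq Q^{3/4}$, we also have
\begin{equation}\label{w3}
\sum_{\substack{b\md q\\ \|bq'/q\|\leq N/(4Q)}}|g_a(b)|^2\lap N^2+NQ^{1/2}(q,q')^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
The first bound follows from Parseval's identity. Suppose that $\beta$ is supported on $n\leq N_1\ll N$. By duality and Schur's test, the left-hand side of (\ref{w2}) is
\[
\lap N\max_b\sum_{b'\in\CB}\bigg|\sum_{\substack{n\leq N_1\\(n,q)=1}}e\Big(\frac{a(b-b')\bar n}{q}\Big)\bigg|.
\]
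Put $q_1=q/(b-b',q)$. We use M\"obius inversion to remove the coprimality to the primes not dividing $q_1$. Each complete period modulo $q_1$ then contributes $\mu(q_1)$, and the remaining part is estimated by completion and (\ref{weil}). So the inner sum is $\lap N/q_1+q_1^{1/2}$. The sum of $1/q_1$ over all $b'\md q$ is at most $\tau(q)$, and (\ref{w2}) follows.

If $N\geq Q$, then (\ref{w3}) follows from (\ref{w1}). Otherwise, let $J=\lceil Q/N\rceil$ and majorize the condition on $b$ by $\mathcal F_J(bq'/q)$. Opening the square and applying Lemma \ref{count} with $N_1$ in place of $N$, we bound the sum by
\[
\lap\frac qJ\sum_{|t|<J}\CJ(\bar atq')\lap N^2+Q^{3/2}+\frac{QN}{J}+\frac{NQ^{1/2}}{J}\sum_{0<|t|<J}(t,q)^{1/2}(q',q)^{1/2}.
\]
This proves (\ref{w3}), because $Q^{3/2}\leq N^2$ and $Q/J\leq N$.
\end{proof}

\subsection{Exponential sums with admissible coefficients}
Let $\alpha$ be an admissible sequence of length $M$, and put $\Phi(\xi):=\sum_m\alpha(m)e(m\xi)$. Given $P,Y\geq1$, let $\FM$ be the union of the arcs $\|\xi-c/r\|\leq1/(rY)$ with $r\leq P$ and $(c,r)=1$. Let $\Fm$ be its complement.

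\begin{lemma}\label{major}
Suppose that
\begin{equation}\label{PY}
PY\leq M\qquad\text{and}\qquad P/Y\leq M^{-1/6}x^{-\eps/4}.
\end{equation}
Then $\Phi=\Phi_0+\Phi_1$ on $\FM$, where
\[
|\Phi_0(\xi)|^2\lap\sum_{r\leq P}\frac{M^2}{r^2}\sum_{c\md r}\mathbf 1_{\|\xi-c/r\|\leq x^{5\eta}/M}\qquad\text{and}\qquad\int_{\FM}|\Phi_1|^2\lap Mx^{-\eps/15}.
\]
\end{lemma}
\begin{proof}
We start with a pointwise bound. Let $\chi$ be a character modulo $r\leq P$, induced by the primitive character $\chi^*$ modulo $r^*$, and let $|t|\leq x^2$. For an integer $\ell\mid r^\infty$, put
\[
A_{\ell,\chi}(t):=\sum_m\alpha(\ell m)\chi(m)(\ell m)^{-it}.
\]
Let $\sigma(\chi,t)$ be the maximum of $1/2$ and the real parts of those zeroes of $L(s,\chi^*)$ whose imaginary parts are within $2x^{4\eta}$ of $t$. By Theorem QRH, $\sigma(\chi,t)\leq7/8$. Call $(\chi,t)$ \emph{polar} if $\chi$ is principal and $|t|\leq2x^{4\eta}$. We claim that every non-polar pair satisfies
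\begin{equation}\label{point}
A_{\ell,\chi}(t)\lap(M/\ell)^{\sigma(\chi,t)}.
\end{equation}
Indeed, after distributing $\ell$ among the factors of $\alpha$ in $\lap1$ ways, we get products of sums $\sum_nf(n)\chi(n)n^{-it}w(\ell_in/N_i)$. Each is a Mellin integral of $L(s+it,\chi)^{\pm1}(N_i/\ell_i)^s$, which we truncate at height $x^{4\eta}$ and move to $\mathrm{Re}(s)=\sigma(\chi,t)+\eta$. No pole is crossed. Moreover, $L(s+it,\chi)^{\pm1}\ll x^\eta$ in this region by Littlewood's argument \cite[\S14.2]{ti}, which uses only the absence of zeroes near the height in question. This proves (\ref{point}).

Now write $\xi\in\FM$ as $c/r+\theta$, choosing one arc for each $\xi$. Fix a smooth function $V$, compactly supported in $(0,\infty)$, with $V(m/M)=1$ on the support of $\alpha$. Then
\[
V(y/M)e(\theta y)=\int_{\mathbb R}h_\theta(t)y^{-it}\,dt,\qquad h_\theta(t):=\frac1{2\pi}\int_0^\infty V(y/M)e(\theta y)y^{it-1}\,dy.
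\]
We have $h_\theta(t)\ll1$. Integration by parts shows that $h_\theta(t)$ is negligible if $|t|>T_r:=2x^\eta M/(rY)$, and also if $|t|\leq2x^{4\eta}$ and $|\theta|>x^{5\eta}/M$. Two applications of Plancherel's theorem give
\begin{equation}\label{planch}
\int_{\mathbb R}\bigg|\int_{\mathbb R}h_\theta(t)A(t)\,dt\bigg|^2d\theta\ll\frac1M\int_{\mathbb R}|A(t)|^2\,dt\qquad(A\in L^2(\mathbb R)).
\end{equation}
Separating from each integer its part $\ell\mid r^\infty$, we find that
\begin{equation}\label{expand}
\Phi(c/r+\theta)=\sum_{\substack{\ell\mid r^\infty\\\ell\ll M}}\frac{1}{\phi(r)}\sum_{\chi\md r}\chi(c)G(\chi,\ell)\int_{\mathbb R}h_\theta(t)A_{\ell,\chi}(t)\,dt,
\end{equation}
where $G(\chi,\ell)=\sum_{n\md r}\overline\chi(n)e(n\ell/r)$. There are $\lap1$ values of $\ell$. With $u=(\ell,r)$, the Gauss sum vanishes unless $r^*\mid r/u$, and $|G(\chi,\ell)|\leq u\sqrt{r^*}$; see \cite[Theorem 9.12]{mv}.

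Let $\Phi_0$ be the contribution of the polar pairs to (\ref{expand}) when $|\theta|\leq x^{5\eta}/M$, and let $\Phi_0=0$ otherwise. Since $A_{\ell,\chi}(t)\lap M/\ell$, we have $\Phi_0\lap M/r$, as required.

Up to a negligible error, $\Phi_1=\Phi-\Phi_0$ is the contribution of the non-polar pairs with $|t|\leq T_r$. We apply the Cauchy--Schwarz inequality in $\ell$, orthogonality in $c$, and then (\ref{planch}) and (\ref{point}). Writing $r=r^*uk$ and using $\ell\geq u$, we obtain
\[
\int_{\FM}|\Phi_1|^2\lap\frac1M\sum_{uk\leq P}\ \sum_{r^*\leq P/(uk)}\ \sumstar_{\chi\md{r^*}}\int_{|t|\leq T_r}\frac{u^{1-2\sigma(\chi,t)}}{k}M^{2\sigma(\chi,t)}\,dt.
\]
Fix $u$ and $k$. Restrict $r^*$ to a dyadic range, and restrict $\sigma(\chi,t)$ to $[\sigma,\sigma+1/\log x]$ with $1/2\leq\sigma\leq7/8$. We have $(r^*)^2T_r\lap PM/(Yu^2k^2)$. By Lemma \ref{dens} (or trivially, if $\sigma=1/2$), the pairs $(\chi,t)$ in question have total measure $\lap(PM/(Yu^2k^2))^{12(1-\sigma)/5}$. The resulting exponents of $u$ and $k$ are at most $-1$. Hence, by (\ref{PY}),
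\[
\int_{\FM}|\Phi_1|^2\lap\max_{1/2\leq\sigma\leq7/8}M^{2\sigma-1}\big(M^{5/6}x^{-\eps/4}\big)^{12(1-\sigma)/5}=Mx^{-3\eps/40}.\qedhere
\]
\end{proof}

By Dirichlet's theorem, every $\xi\in\Fm$ has a reduced approximation $\|\xi-c/r\|\leq r^{-2}$ with $P<r\leq Y$. We then have the standard estimates (see \cite[Chapter 13]{ik})
\begin{equation}\label{vin}
\sum_{t\leq T}\min\Big\{U,\frac1{\|t\xi\|}\Big\}\lap\Big(\frac Tr+1\Big)(U+r),\qquad\sum_{t\leq T}\min\Big\{\frac Mt,\frac1{\|t\xi\|}\Big\}\lap\frac Mr+T+r
\end{equation}
for $T,U\ll x$.

\begin{lemma}\label{minor}
Let $P=M^{2/5}$, $Y=M^{3/5}$ and $\xi\in\Fm$.
\begin{enumerate}[(a)]
\item If $\alpha$ has a smooth factor of length $U$, then $|\Phi(\xi)|\lap M/U+M^{3/5}$.
\item If some of the factors of $\alpha$ have lengths with product $U$, then
\[
|\Phi(\xi)|^2\lap M^2\big(U^{-1}+U/M+M^{-2/5}\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
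In (a), fix the product $t\ll M/U$ of the other variables. By partial summation, the sum over the smooth variable is $\lap\min\{M/t,\|t\xi\|^{-1}\}$, and the second bound in (\ref{vin}) applies. In (b), the Cauchy--Schwarz inequality gives
\[
|\Phi(\xi)|^2\lap M\sum_{|t|\ll M/U}\min\{U,\|t\xi\|^{-1}\},
\]
and the first bound in (\ref{vin}) applies.
\end{proof}

\section{The bilinear sums over a sparse set of moduli}\label{bilsec}

In this section, $x^{2/5}/2\leq Q\leq x^{1/2-\eps}$, and $\CS\subseteq[Q,2Q]$ is any set of $R$ integers. The sequences $\alpha$ and $\beta$ are admissible, of lengths $M\geq N$, and $X=MN$ satisfies $x^{1-2\eta}\ll X\ll x$. We measure the clustering of the fractions by
\[
\varrho(\xi):=\#\{q\in\CS:\|\xi-b/q\|\leq1/M\text{ for some }b\text{ with }(b,q)=1\}.
\]
Since $M>4Q$, each $q$ has at most one such class $b$. For $u>0$, put
\[
\CE(u):=\frac1M\int_{\Fm\cap\{\varrho>u\}}\Big(|\Phi|^2+\frac{|\Phi'|^2}{M^2}\Big),\qquad\text{and let}\qquad y:=Rx^{-\delta}\frac{N}{Q+N}.
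\]

\begin{proposition}\label{bil}
Suppose that $N\geq X^{3/8}$ and $R\geq(Q/N)^2$. Suppose also that $P<Q$ and that $P,Y\geq1$ satisfy (\ref{PY}). Then
\begin{equation}\label{bilbd}
\sum_{q\in\CS}\Delta(\alpha*\beta;q)\lap Rx\big(x^{-\eps/30}+\CE(y)^{1/2}\big).
\end{equation}
If in addition $R\geq x^{\eps/5}Q^{3/2}/N$, then (\ref{bilbd}) holds with $\CE(Rx^{-\delta})$ in place of $\CE(y)$.
\end{proposition}

The proof takes up the rest of the section.

\subsection{The preliminary transformation}
For $q\in\CS$, choose a class $a$ attaining the maximum in $\Delta(\alpha*\beta;q)$, and define $f_q$ by
\[
\sumstar_{\chi\md q}\overline\chi(a)\chi(m)\sum_n\beta(n)\chi(n)=\sum_{b\md q}f_q(b)e(bm/q).
\]
The characters are primitive, so $f_q(b)=0$ unless $(b,q)=1$. For $(k,q)=1$, we have $\sum^*_\chi\chi(k)=\sum_{d\mid(q,k-1)}\mu(q/d)\phi(d)$. Therefore,
\[
f_q(b)=\frac1q\sum_{d\mid q}\mu(q/d)\phi(d)\sum_{\substack{a'\md q,\ (a',q)=1\\a'\equiv a\md d}}g_{a'}(-b).
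\]
The absolute values of the coefficients add up to at most $\tau(q)$. As Lemma \ref{weights} is uniform in the class, the bounds (\ref{w1}), (\ref{w2}) and (\ref{w3}) hold with $f_q$ in place of $g_a$. Note that $N\geq X^{3/8}\geq Q^{3/4}$.

We have $\Delta(\alpha*\beta;q)\leq\sum_b|f_q(b)\Phi(b/q)|$. Following Gallagher \cite{ga}, we use
\[
|\Phi(b/q)|\leq\int_{\|\xi-b/q\|\leq1/M}\big(M|\Phi(\xi)|+|\Phi'(\xi)|\big)\,d\xi.
\]
For $j=1,2$, put
\[
F_j(\xi):=\sum_{q\in\CS}\ \sum_{\substack{b\md q\\\|\xi-b/q\|\leq1/M}}|f_q(b)|^j,\qquad\text{so that}\qquad F_1^2\leq\varrho F_2.
\]
The left-hand side of (\ref{bilbd}) is then at most $\int(M|\Phi|+|\Phi'|)F_1$. Now $\Phi'/(2\pi iM)$ is the exponential sum of $\alpha(m)m/M$, which is admissible with factors of the same lengths and types as $\alpha$. It therefore suffices to estimate $M\int|\Phi|F_1$.

\subsection{The size of the clusters}
Since $Q+N\ll x^{1/2}$, we have
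\begin{equation}\label{avg}
\frac{RQ}{M}=yx^{\delta}\frac{Q(Q+N)}{X}\lap yx^{\delta-\eps}.
\end{equation}
Let $J=\lfloor M/(4Q)\rfloor$. A modulus counted by $\varrho(\xi)$ satisfies $\|q\xi\|\leq1/(2J)$. Hence
\begin{equation}\label{rho}
\varrho(\xi)\ll\sum_{q\in\CS}\mathcal F_J(q\xi)=\frac RJ+\frac1J\sum_{0<|t|<J}\Big(1-\frac{|t|}J\Big)\sum_{q\in\CS}e(tq\xi).
\end{equation}
By Parseval's identity and the divisor bound, the last term has mean square $\lap R/J$. In view of (\ref{avg}), Chebyshev's inequality gives
\begin{equation}\label{cheb}
\meas\{\varrho>u\}\lap\frac{RQ}{Mu^2}\qquad(u\geq y).
\end{equation}

\subsection{Two mean values}
From (\ref{w1}), we get
\begin{equation}\label{m1}
\int F_2\lap\frac{R(Q+N)N}{M}.
\end{equation}
If $q'\in\CS$ is counted by $\varrho(\xi)$ at a point within $1/M$ of $b/q$, then $\|bq'/q\|\leq4Q/M\leq N/(4Q)$. So (\ref{w3}) gives
\[
\int\varrho F_2\lap\frac1M\sum_{q,q'\in\CS}\big(N^2+NQ^{1/2}(q,q')^{1/2}\big).
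\]
By the Cauchy--Schwarz inequality, $\sum_{q'\in\CS}(q,q')^{1/2}\lap(RQ)^{1/2}$. Since $Q\leq R^{1/2}N$, we conclude that
\begin{equation}\label{m2}
\int F_1^2\leq\int\varrho F_2\lap\frac{R^2N^2}{M}.
\end{equation}
Consequently, for every measurable set $E$ and square-integrable function $\Psi$,
\begin{equation}\label{weak}
M\int_E|\Psi|F_1\lap Rx\bigg(\frac1M\int_E|\Psi|^2\bigg)^{1/2}.
\end{equation}

\subsection{The major arcs}
Write $\Phi=\Phi_0+\Phi_1$ as in Lemma \ref{major}. By (\ref{weak}), the contribution of $\Phi_1$ is $\lap Rx^{1-\eps/30}$.

For $\Phi_0$, fix $q\in\CS$ and $r\leq P<q$. If $(b,q)=1$, then $b/q-c/r$ is a non-zero multiple of $(q,r)/(qr)$ modulo $1$, and each multiple arises from at most $(q,r)$ pairs $(b,c)$. So there are $\lap Qr/M$ pairs with $\|b/q-c/r\|\leq2x^{5\eta}/M$. It follows that
\[
\int_{\FM}|\Phi_0|^2\varrho\lap R\sum_{r\leq P}\frac{M^2}{r^2}\cdot\frac1M\cdot\frac{Qr}{M}\lap RQ.
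\]
Together with $F_1^2\leq\varrho F_2$ and (\ref{m1}), this gives
\[
M\int_{\FM}|\Phi_0|F_1\lap R\big(XQ(Q+N)\big)^{1/2}\ll Rx^{1-\eps/2}.
\]

\subsection{The minor arcs -- Completion of the proof of Proposition \ref{bil}}
By (\ref{m1}) and the choice of $y$, we have
\begin{equation}\label{low}
\int_{\{\varrho\leq y\}}F_1^2\leq y\int F_2\lap x^{-\delta}\frac{R^2N^2}{M}.
\end{equation}
Since $\int|\Phi|^2\lap M$, the set $\{\varrho\leq y\}$ contributes $\lap Rx^{1-\delta/2}$ to $M\int|\Phi|F_1$. Applying (\ref{weak}) to $\Fm\cap\{\varrho>y\}$ completes the proof of (\ref{bilbd}).

Assume now that $R\geq x^{\eps/5}Q^{3/2}/N$. Let $y\leq u\leq Rx^{-\delta}$ and $E=\{u<\varrho\leq2u\}$. For each $q$ and each $|\theta|\leq1/M$, we apply (\ref{w2}) to the set of reduced classes $b$ with $b/q+\theta\in E$. Summing over $q$ and integrating over $\theta$, we get
\[
\int_EF_2\lap\frac{RN^2}{M}+NQ^{1/2}\int_E\varrho\lap\frac{RN^2}{M}+\frac{RNQ^{3/2}}{Mu},
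\]
where the last step uses (\ref{cheb}). Therefore,
\[
\int_EF_1^2\leq2u\int_EF_2\lap\big(x^{-\delta}+x^{-\eps/5}\big)\frac{R^2N^2}{M}.
\]
Summing over dyadic $u$, we see that the final bound of (\ref{low}) holds on the larger set $\{\varrho\leq Rx^{-\delta}\}$. The second assertion follows in the same way as the first. \qed

\section{Proof of Theorem \ref{main} -- Part I: Arbitrary sets of moduli}\label{part1}

We prove Proposition \ref{mean} under hypothesis (i), which says that $Q/R\leq x^{5/28+\eps/4}$. By Lemmas \ref{dec} and \ref{typeone}, it suffices to bound $\sum_{q\in\CS}\Delta(\gamma;q)$ when (\ref{easy}) fails.

Let $I$ be the set given by Lemma \ref{comb}(b). Let $\alpha$ be the convolution of the factors indexed by $I$, and let $\beta$ be that of the others. Then $M\geq X^{1/2}$ and $N\geq X^{8/21}\geq X^{3/8}$. In particular, $(Q/N)^2\lap Qx^{-1/4}$, so $R\geq(Q/N)^2$. The values $P=M^{2/5}<Q$ and $Y=M^{3/5}$ satisfy (\ref{PY}). Thus Proposition \ref{bil} applies, and so does Lemma \ref{minor}, to both $\Phi$ and $\Phi'/M$.

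\subsection{The case $M\leq X^{4/7}$}
Here $N\geq X^{3/7}$, and so
\[
\frac{Q^{3/2}}{RN}\lap x^{1/4-\eps/2}\cdot x^{5/28+\eps/4}\cdot x^{-3/7}=x^{-\eps/4}.
\]
We may therefore use the second assertion of Proposition \ref{bil}.

We claim that $|\Phi|^2+|\Phi'|^2/M^2\lap M^2x^{-1/5}$ on $\Fm$. If $\alpha$ has a factor of length at least $X^{1/10}$, that factor is smooth, and the claim follows from Lemma \ref{minor}(a). Otherwise, some of the factors have lengths with product in $[X^{1/5},X^{3/10}]$, and the claim follows from Lemma \ref{minor}(b). By (\ref{cheb}) and $\eps<1/100$, we obtain
\[
\CE(Rx^{-\delta})\lap Mx^{-1/5}\cdot\frac{x^{2\delta}Q}{MR}\leq x^{-3/140+2\delta+\eps/4}\leq x^{-\eps}.
\]
This gives the required bound.

\subsection{The case of a long smooth factor}
In the remaining case of Lemma \ref{comb}(b), we have $M\leq X^{13/21}$, and $\alpha$ has a smooth factor of length $U$ with $M/U\leq X^{17/42}$. Also $M^{3/5}\leq X^{13/35}\leq X^{17/42}$. Lemma \ref{minor}(a) thus gives $|\Phi|^2+|\Phi'|^2/M^2\lap x^{17/21}$ on $\Fm$. By (\ref{cheb}),
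\[
\CE(y)\lap\frac{x^{17/21}}{M}\cdot\frac{x^{2\delta}Q(Q+N)^2}{MRN^2}\lap x^{17/21+5/28-1+2\delta+\eps/4}=x^{-1/84+9\eps/20}\leq x^{-\eps/2}.
\]
The first assertion of Proposition \ref{bil} now completes the proof of Proposition \ref{mean} under hypothesis (i).

\section{Proof of Theorem \ref{main} -- Part II: Consecutive moduli and completion of the proof}\label{part2}

\subsection{Consecutive moduli}
Assume hypothesis (ii) of Proposition \ref{mean}. Again we may suppose that (\ref{easy}) fails. By Lemma \ref{comb}(a), we can write $\gamma=\alpha*\beta$ with $X^{1/2}\leq M\leq X^{3/5}$ and $N\geq X^{2/5}$. Then $(Q/N)^2\lap Qx^{-3/10-\eps}$, so $R\geq(Q/N)^2$. This time we take
\[
P=Qx^{-2/5+2\delta}\qquad\text{and}\qquad Y=Qx^{-3/10+\eps/2}.
\]
We have $1\leq P<Q$ and $PY\leq x^{3/10}\leq M$. Moreover,
\[
P/Y=x^{-1/10-3\eps/10}\leq M^{-1/6}x^{-\eps/4}.
\]
Hence Proposition \ref{bil} applies.

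Let $\xi\in\Fm$. Since $\CS$ consists of consecutive integers, the sum over $q$ in the last term of (\ref{rho}) is $\ll\min\{R,\|t\xi\|^{-1}\}$. The first bound in (\ref{vin}), with $P<r\leq Y$, gives
\[
\varrho(\xi)\lap\frac RP+1+\frac{(R+Y)Q}{M}.
\]
We have $(Q+N)/N\lap Qx^{-2/5}$, and so $1\leq R/P\lap yx^{-\delta}$. We also have $Y\ll Rx^{\eps/2}$, so the last term is $\lap yx^{\delta-\eps/2}$ by (\ref{avg}). It follows that $\varrho\leq y$ throughout $\Fm$. Thus $\CE(y)=0$, and the proof of Proposition \ref{mean} is complete. \qed

\subsection{Putting the pieces together}
Let $\CS$ satisfy one of the hypotheses of Proposition \ref{mean}. Since $c_0$ is small, the proposition gives $\sum_{d\in\CS}\Delta(d)\leq Rx^{1-4\eta}$. Consequently,
\begin{equation}\label{fewbad}
\#\{d\in\CS:d\text{ is bad}\}\leq Rx^{-2\eta}.
\end{equation}

For part (a), let $x^{2/5}\leq Q\leq Z$. There are fewer than $Qx^{-5/28-\eps/4}$ bad integers in $[Q,2Q]$, since otherwise we could take $\CS$ to be the set of them and contradict (\ref{fewbad}). Each has at most $Z/Q$ multiples up to $Z$. Every exceptional modulus has a bad divisor, which exceeds $x^{2/5}$ by Lemma \ref{small}. Summing over dyadic $Q$, we find that the number of exceptional $q\leq Z$ is
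\[
\ll Zx^{-5/28-\eps/4}\log x\ll Zx^{-5/28}.
\]

For part (b), write an exceptional $q\in(Z,Z+H]$ as $q=dk$ with $d$ bad, so that $k\leq2Zx^{-2/5}$. For fixed $k$, put $Q=Z/k$ and let $\CS$ be the set of integers in $(Z/k,(Z+H)/k]$. Then $Q\geq x^{2/5}/2$, $\CS\subseteq[Q,2Q]$ and $H/k\geq Qx^{-3/10}$, so hypothesis (ii) holds with $R\asymp H/k$. By (\ref{fewbad}), the number of exceptional $q\in(Z,Z+H]$ is
\[
\ll\sum_{k\leq x}\frac Hk\,x^{-2\eta}\ll Hx^{-\eta}.
\]
This completes the proof of Theorem \ref{main}. \qed

\end{document}
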